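\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Tht}{\widetilde{\Theta}}
\newcommand{\ga}{\gamma}
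\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\lord}{lord}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\begin{document}
\title[Monodromy and the extension of resolutions]{Monodromy, extension of resolutions, and minimal exponents of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The minimal exponent $\widetilde{\alpha}_Z$ of a local complete intersection $Z$ of codimension $r$ is bounded below by the least ratio $(k_i+1)/a_i$ on a factorizing resolution. We prove that this bound is attained on a resolution with abelian quotient singularities whenever $\widetilde{\alpha}_Z\le r+1$, hence always if $\dim Z\le 3$. We also characterize 1-Du Bois and 1-rational complete intersections by discrepancies. The method applies to smoothings of arbitrary rational Gorenstein singularities. If the eigenvalues of the local monodromies are $k$th roots of unity, then every log resolution of the special fiber is a component of a normal crossing model, in which the multiplicities of the adjacent components are $k$ times the log discrepancies.
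\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $Z$ be a reduced local complete intersection of codimension $r$ in a smooth complex algebraic variety $X$. Put $n:=\dim X$, $m:=\dim Z$, and $\Si:={\rm Sing}\,Z$. All our assertions are local. We fix a point of $\Si$ and replace $X$ by a small affine neighborhood of it, so that $Z=\{f_1=\dots=f_r=0\}$. For $r=1$, the {\it minimal exponent} $\alt_Z$ is the negative of the largest root of $b_{f_1}(s)/(s+1)$. In general it is the minimal exponent of $\sum_iy_if_i$ on $X\times(\C^r\setminus\{0\})$, see \cite{CDMO}. The log canonical threshold of $(X,Z)$ equals $\min(\alt_Z,r)$, and $Z$ has rational singularities exactly when $\alt_Z>r$ (loc.~cit.).
\sk
By a {\it factorizing $\Q$-resolution} we mean a projective birational morphism $\pi:Y\to X$, isomorphic over $X\setminus\Si$, such that $Y$ is covered by quotients of polydisks by finite diagonal groups, with the following properties on each polydisk. The inverse image of $\Si$ is a union of coordinate hyperplanes, and the group acts freely outside it. The strict transform of $Z$ is empty or is defined by $r$ of the other coordinates. Finally $(f_1,\dots,f_r)$ is a monomial times the ideal of this strict transform. We omit $\Q$ if all the groups are trivial, so that $Y$ is smooth. Factorizing resolutions exist by \cite{BrVi}; for $r=1$ they are log resolutions with smooth strict transform. Let $E_i$ be the exceptional prime divisors, $k_i$ their discrepancies, and $a_i$ the order of $(f_1,\dots,f_r)$ along $E_i$. Set
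$$c(\pi):=\min{}_i\,(k_i+1)/a_i.$$
Then
$$\alt_Z\ges c(\pi).\leqno(1)$$
For smooth $Y$ this is due to Musta\c t\u a and Popa \cite[Cor.\,D]{MuPo1} if $r=1$, and to Chen, Dirks and Musta\c t\u a \cite{CDM3} in general. For singular $Y$, see 1.1 below.
\sk
If $\alt_Z\les r$, the usual formula for the log canonical threshold gives equality in (1) for every factorizing resolution. Lichtin \cite{Li} asked, for $r=1$, whether equality always holds. Koll\'ar \cite[Rem.\,10.8]{Ko1} observed that $c(\pi)$ depends on $\pi$, and it is asked in \cite[Rem.\,10.19]{CDM1} whether {\it some} resolution gives equality. The minimal exponent of a hypersurface has since been described by higher direct images of logarithmic forms \cite{ChMu} and by poles of the Archimedean zeta function \cite{DLY}, but these descriptions do not produce such a resolution. Our first result holds in any codimension.
\msn
{\bf Theorem~1.} {\it If $\alt_Z\les r+1$, there is a factorizing $\Q$-resolution $\pi$ with
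$$\alt_Z=c(\pi).\leqno(2)$$
If $\alt_Z\ges r+1/k$ for an integer $k\ges1$, there is a factorizing resolution with $c(\pi)=r+1/k$. If $\alt_Z>r+1$, there is a factorizing $\Q$-resolution with $c(\pi)>r+1$.}
\ms
The resolution is not obtained from a resolution algorithm on $X$. We start with any resolution of $Z$, and build the ambient space around it. Assume $Z$ has rational singularities. A {\it log resolution} $Z'\to Z$ will mean a projective resolution, isomorphic over $Z\setminus\Si$, such that the inverse image of $\Si$ is a simple normal crossing divisor $\sum_{j=1}^qD_j$ which supports a relatively ample divisor. Let $A_j\ges1$ be the log discrepancies, that is,
$$A:=\textstyle\sum_jA_jD_j=K_{Z'/Z}+\sum_jD_j.$$
For $\ga\in\Q_{>0}$, we say that $Z'$ {\it extends with exponent} $\ga$ if it is the strict transform of $Z$ in a factorizing $\Q$-resolution $\pi:Y\to X$ with the following properties. The exceptional divisors meeting $Z'$ are $E_1,\dots,E_q$ with $E_j\cap Z'=D_j$, and
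$$\textstyle\sum_ja_jE_j|_{Z'}=\ga^{-1}A,\q\q c(\pi)=r+\ga.\leqno(3)$$
Moreover $\pi$ is a factorizing resolution if $\ga^{-1}A$ is an integral divisor. Theorem~1 is a consequence of the following.
\msn
{\bf Theorem~2.} {\it Every log resolution of $Z$ extends with any exponent $\ga\in\Q_{>0}$ such that $\ga\les\min(\alt_Z-r,1)$. If $\alt_Z>r+1$, it also extends with some exponent $\ga>1$.}
\ms
The above definitions make sense for Gorenstein $X$ which is singular along $\Si$, and so does our construction. This allows us to treat singularities which are not complete intersections. Put $\ee(\beta):=e^{2\pi i\beta}$. We denote by $\psi_{f,\la}\Q_X$ and $\varphi_{f,\la}\Q_X$ the $\la$-parts of the nearby and vanishing cycles, with their Hodge filtrations \cite{Sa1}, \cite{Sa2}. As in \cite{JKSY1}, $\Gr_V^{\beta}$ corresponds to $\la=\ee(-\beta)$.
\msn
{\bf Theorem~3.} {\it Let $f:X\to\C$ be a flat morphism of varieties such that $X\setminus f^{-1}(0)$ is smooth and the fiber $Z=f^{-1}(0)$, of dimension $m$, has rational Gorenstein singularities. Let $\ga\in(0,1]\cap\Q$, and assume
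$$\Gr_F^p\DR(\psi_{f,\ee(-\beta)}\Q_X)=0\q\q(p\ges m-1,\,\,0<\beta<\ga).\leqno(4)$$
Then, locally on $X$, every log resolution of $Z$ extends with exponent $\ga$.}
\ms
Condition (4) is empty if the relevant eigenvalues do not occur. So a purely topological hypothesis has a birational consequence.
\msn
{\bf Corollary~1.} {\it For $f$ as in Theorem~$3$, assume that the monodromy eigenvalues on the Milnor fiber cohomology at all points of $Z$ are $k$th roots of unity. Then, locally on $X$, every log resolution $Z'$ of $Z$ is the strict transform of $Z$ in a log resolution $\pi$ of $(X,Z)$ such that}
$$\textstyle{\rm div}(\pi^*f)=Z'+\sum_jkA_jE_j\q\hbox{\it near}\,\,Z',\q\q E_j|_{Z'}=D_j.\leqno(5)$$
\sk
For instance, if the monodromies are unipotent and $Z'\to Z$ is crepant, the model is semistable along $Z'$. This may be compared with Brieskorn's simultaneous resolution of rational double points \cite{Br}, which does not exist in higher dimension.
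\sk
Return to complete intersections. Then $Z$ is 1-Du Bois if and only if $\alt_Z\ges r+1$, see \cite{MOPW}, \cite{JKSY2}, \cite{MuPo2}, \cite{CDMO}. It is 1-rational if and only if $\alt_Z>r+1$, see \cite{CDM2}. The bound of \cite[Thm.\,0.4]{Sa3}, applied on $X\times\PP^{r-1}$, gives $\alt_Z\les r+(m-1)/2$. So Theorem~1 and (1) imply the following.
\msn
{\bf Corollary~2.} {\it The complete intersection $Z$ is $1$-Du Bois if and only if it has a factorizing resolution with
$$k_i+1\ges(r+1)\,a_i\q\hbox{for all}\,\,i.\leqno(6)$$
It is $1$-rational if and only if it has a factorizing $\Q$-resolution for which all these inequalities are strict. If $\dim Z\les3$, then $\alt_Z$ is always the maximum of $c(\pi)$ over the factorizing $\Q$-resolutions.}
\ms
We do not know whether (2) can be achieved when $\alt_Z>r+1$, nor whether the quotient singularities can always be avoided. In this sense the question of \cite{CDM1} is answered only in part.
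\sk
Our starting point is the use of the microlocal $V$-filtration in \cite{JKSY1}, where a lower bound for the minimal exponent yields a solution of the Brian\c con-Skoda equation $\xi f=f^k$, with $\xi$ a vector field. The same Hodge-theoretic input yields an approximate solution of $\xi f=1$. It is accurate along those divisors over $X$ whose ratio of log discrepancy to multiplicity is less than $1+\ga$. We attach to $Z'$ a graded ring, which is finitely generated by \cite{BCHM}, and lift it to $X$, giving the $f_i$ a large weight $\rho$. As long as $\rho>1/\ga$, the approximate solution becomes a true derivation of the graded quotient. This trivializes a deformation and allows us to decrease $\rho$. At $\rho=1/\ga$ a torus quotient of the lifted ring gives the model. Several classical ideas enter here: Zariski's lemma on derivations, deformations with torus action as in \cite{Pi}, and the description of birational models by multigraded rings as in \cite{HuKe}.
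\sk
Section 1 contains the Hodge-theoretic input and the properties of the graded ring. The theorems are proved in Section 2.
\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
\bsn
In this section we construct the approximate solutions of $\xi f=1$, and study a graded ring associated with a log resolution.}
\msn
{\bf 1.1.~Logarithmic orders.} Let $S$ be a prime divisor on a normal variety, with local equation $y$ at its generic point. For a rational differential form or vector field $\theta$, let $\lord_S\theta$ be the largest integer $k$ such that $y^{-k}\theta$ is logarithmic along $S$ at that point. We use the same notation for divisorial valuations. If $\omega$ generates the canonical sheaf, $\lord_S\omega$ is the log discrepancy. Pull-backs of logarithmic forms are logarithmic.
\sk
Let us verify (1) for a $\Q$-resolution. On the product of a chart of $Y$ with $\C^r\setminus\{0\}$, the function $g=\sum_iy_if_i$ is locally a unit times a monomial in the exceptional coordinates, possibly multiplied by one further coordinate. Hence $\Gamma(s+1)^{-1}\int|g|^{2s}\phi$ is holomorphic for ${\rm Re}\,s>-c(\pi)$, for every test form $\phi$. By \cite[Thm.\,1.1]{DLY} it has a pole at $-\alt_Z$ for some $\phi$. This gives (1).
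\sk
From now on we work in the following setting, which covers Theorems~2 and~3 after shrinking $X$. The variety $X$ is normal, affine and Gorenstein, and $\omega$ generates its canonical sheaf. The regular sequence $f_1,\dots,f_r$ defines an irreducible variety $Z$ of dimension $m$ with rational singularities, and $X\setminus\Si$ is smooth. The residue of $\omega/f_1\cdots f_r$ is denoted by $\omega_Z$.
\msn
{\bf 1.2.~Extension of the canonical form.} Assume $r=1$, and put $f=f_1$. Take a log resolution $\sigma:\Xt\to X$, isomorphic over $X\setminus\Si$, such that the strict transform $\Zt$ is smooth and the ideal of $\Si$ pulls back to $\OO(-B')$. Put $B:=B'_{\rm red}$ and $\Bt:=\Zt+B$. For a $\Q$-divisor $G$ supported on $\Bt$, set
$$\F(G):=\Omega^m_{\Xt}(\log\Bt)(-\lceil G\rceil).$$
There is an exact sequence
$$0\to\F(\Bt)\to\Omega^m_{\Xt}(\log B)(-B)\to\Omega^m_{\Zt}\to0,\leqno(1.2.1)$$
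and $\omega_Z$ is a section of the last term, since $Z$ has rational singularities. Put
$$G_{\ga}:=\ga\,\sigma^*Z\q(0<\ga\les1),\q\q G_{+}:=\sigma^*Z+\varepsilon B'\q(0<\varepsilon\ll1).$$
We say that {\it condition} $(E_{\ga})$ holds if $\omega_Z$ lifts to a global section
$$\eta\in\Gamma\bigl(\Xt,\,\Omega^m_{\Xt}(\log B)(-B)/\F(G)\bigr)\leqno(1.2.2)$$
for $G=G_{\ga}$. Condition $(E_+)$ is the same with $G=G_+$. Any representative of $\eta$ at the generic point of $\Zt$ satisfies
$$df\wedge\eta\equiv\omega\mod f.\leqno(1.2.3)$$
Writing $\eta=\iota_{\xi}\omega$, this means that $\xi f=1$ on $\Zt$.
\msn
{\bf Proposition~1.2.} {\it Condition $(4)$ implies $(E_{\ga})$. If $X$ is a complete intersection and $\Gr_F^p\DR(\varphi_f\Q_X)=0$ for $p\ges m-1$, then $(E_+)$ holds.}
\msn
{\it Proof.} Since $X$ is affine, it suffices to show that $\F(\Bt)/\F(G)$ has zero derived direct image under $\sigma$. For $G=G_{\ga}$ this sheaf is a successive extension of the sheaves $\Omega^m_{\Xt}(\log\Bt)\otimes\Lc_{\beta}$ with $0<\beta<\ga$, where
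$$\Lc_{\beta}:=\OO(-\lceil\beta\sigma^*Z\rceil)/\OO(-\lfloor\beta\sigma^*Z\rfloor-\Bt).$$
The bundle $\Omega^m_{\Xt}(\log\Bt)$ is an extension of the bundles of relative forms $\Omega^p_{\Xt/\C}(\log\Bt)$ for $p=m-1$, $m$. Up to a shift of complexes we have
$${\bf R}\sigma_*\bigl(\Omega^p_{\Xt/\C}(\log\Bt)\otimes\Lc_{\beta}\bigr)=\Gr_F^p\DR(\psi_{f,\ee(-\beta)}\Q_X).\leqno(1.2.4)$$
Indeed, on $\Xt$ this is the description of nearby cycles by relative logarithmic forms (see \cite{St} and \cite[\S4]{ChMu}), and both $\psi_f$ and $\Gr_F\DR$ commute with projective direct images \cite{Sa1}, \cite{Sa2}. The first assertion follows. (For smooth $X$, compare \cite[Thm.\,1.2]{ChMu}.)
\sk
For $G=G_+$ there is one more graded piece, isomorphic to $\Omega^m_{\Xt}(\log\Bt)|_B$. Its direct image is a shift of $\Gr_F^m\DR(i^*j_*\Q)$, where $i:\Si\to X$ and $j:X\setminus Z\to X$ are the inclusions. Now $i^*j_*\Q$ is the shifted cone of the monodromy logarithm $i^*\psi_{f,1}\Q_X\to i^*\psi_{f,1}\Q_X(-1)$, and there is a distinguished triangle
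$$\Q_{\Si}\to i^*\psi_{f,1}\Q_X\to i^*\varphi_{f,1}\Q_X\to.$$
So it is enough that $\Gr_F^p\DR$ vanish on the two outer terms for $p\ges m-1$. For the first, note that $\dim\Si\les m-2$. For the second, recall that $\Gr_F^p\DR(M)=0$ for all $p\ges p_0$ if and only if $F_{-p_0}=0$ on the right ${\mathcal D}$-module underlying a mixed Hodge module $M$. This property is preserved by extension by zero across a divisor, by the formula for $F$ in \cite[3.2.2]{Sa1}. It is therefore preserved by $i^*$, which is computed by a \v Cech complex of such extensions. This finishes the proof.
\ms
Assume $\eta$ is given. Let $\phi:U\to X$ be a dominant morphism from a normal variety, and $S$ a component of $\phi^{-1}(Z)$. At the generic point of $S$ the morphism lifts to $\Xt$. Pulling back a local representative of $\eta$, we get a rational $m$-form $\eta_S$ on $U$. Another representative changes it by a form of logarithmic order at least $\ord_SG$, the multiplicity of $S$ in the pull-back of $G$.
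\msn
{\bf Lemma~1.2.} {\it Let $P\in\phi^{-1}(Z)$ be a point of codimension two in $U$, at which $U$ is smooth and $\phi^{-1}(Z)$ has simple normal crossings. Then there is a logarithmic $m$-form $\eta'$ near $P$ such that $\lord_S(\eta'-\eta_S)\ges\ord_SG$ for each component $S$ through $P$.}
\msn
{\it Proof.} Replace $U$ by $\Spec\OO_{U,P}$, and put $G_U:=\sum_S(\ord_SG)S$. After a sequence $\mu:U'\to U$ of blow-ups of closed points, $\phi$ lifts to $\Xt$. The pull-back of $G$ to $U'$ is at least $\mu^*G_U$, because $\sigma^*Z$ and $B'$ are defined by ideals on $X$. So the pull-backs of the representatives of $\eta$ differ by sections of $\F':=\Omega^m_{U'}(\log)(-\lceil\mu^*G_U\rceil)$, and it is enough to show $H^1(U',\F')=0$.
\sk
The direct image of $\F'$ under one blow-up is the analogous sheaf below. We may thus assume that $\mu$ is a single blow-up, with exceptional line $L$. If the center lies on one component, $\Omega^m_{U'}(\log)|_L$ is an extension of copies of $\OO_L$ and $\OO_L(-1)$, and $-\lceil\mu^*G_U\rceil$ has degree $0$ on $L$. If it lies on two components, with coefficients $c_1,c_2$ in $G_U$, then $\Omega^m_{U'}(\log)|_L$ is trivial, and the degree is $\lceil c_1+c_2\rceil-\lceil c_1\rceil-\lceil c_2\rceil\ges-1$. In both cases $H^1(L,\F'(-kL)|_L)=0$ for $k\ges0$. The theorem on formal functions then gives the assertion.
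\msn
{\bf 1.3.~Complete intersections.} Assume $X$ is smooth. For a general line $\ell\subset\C^r$ through the origin, let $X_{\ell}$ be the connected component of $(f_1,\dots,f_r)^{-1}(\ell)$ containing $Z$, and let $f_{\ell}:X_{\ell}\to\ell\cong\C$ be the induced function. By generic smoothness $X_{\ell}\setminus\Si$ is smooth. So $(X_{\ell},f_{\ell})$ is as in 1.2.
\msn
{\bf Proposition~1.3.} {\it For general $\ell$, the pair $(X_{\ell},f_{\ell})$ satisfies $(E_{\ga})$ if $\ga\les\min(\alt_Z-r,1)$. It satisfies $(E_+)$ if $\alt_Z>r+1$.}
\msn
{\it Proof.} By Proposition~1.2 it suffices to show the following for $\beta\in(0,1]$ with $r+\beta<\alt_Z$, where $\la=\ee(-\beta)$:
$$\Gr_F^p\DR(\varphi_{f_{\ell},\la}\Q_{X_{\ell}})=0\q\q(p\ges m-1).\leqno(1.3.1)$$
After a general linear change of the $f_i$, the line $\ell$ is the first axis, and $\{y_1=0\}$ is transversal to a Whitney stratification of $\{\sum_iy_if_i=0\}\subset X\times\PP^{r-1}$ satisfying Thom's condition. Set
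$$\Hc:=\bigl\{\textstyle\sum_iy_if_i=\tau y_1\bigr\}\subset X\times\PP^{r-1}\times\C,$$
with $\tau$ the coordinate of $\C$. Over $y_1=1$ this is the graph of $g=f_1+\sum_{i>1}y_if_i$, a function of $n+r-1$ variables with minimal exponent at least $\alt_Z$. By \cite[(6) and Cor.\,1.1a]{JKSY1}, the Hodge filtration of $\varphi_{g,\la}$ satisfies $F_{-p}=0$ for $p\ges n-2$. Indeed, $[n+r-1-\alpha]\ges n-2$ and $\alpha\in\beta+\Z$ imply $\alpha\les r+\beta$.
\sk
The stalks of $\varphi_{\tau}\Q_{\Hc}$ vanish along $y_1=0$ (compare \cite{MSS}). In fact, by transversality and Thom's isotopy lemma, a local equation $g$ of $\{\sum_iy_if_i=0\}$ becomes independent of $y_1$ after a homeomorphism preserving $y_1$. The Milnor fiber $\{g=\tau y_1\}$ is then a tube $\{|g|<\epsilon\}$ in a ball of the slice $y_1=0$, and is contractible. So $\varphi_{\tau}\Q_{\Hc}$ is the extension by zero of $\varphi_g\Q$. As in the proof of Proposition~1.2, we get
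$$\Gr_F^p\DR(\varphi_{\tau,\la}\Q_{\Hc})=0\q\q(p\ges n-2).\leqno(1.3.2)$$
\sk
The fibers of $\Hc\to X\times\C$ are $\PP^{r-1}$ over $\Gamma:=\{f_1=\tau,\,f_2=\dots=f_r=0\}$, and $\PP^{r-2}$ elsewhere. Hence the direct image of $\Q_{\Hc}$ is an extension of $\Q_{\Gamma}(1-r)[2-2r]$ by a constant complex, and the latter has no vanishing cycles for $\tau$. The direct image of (1.3.2) is therefore (1.3.1), since $n-2-(r-1)=m-1$. This finishes the proof.
\msn
{\bf 1.4.~The graded ring of a resolution.} Let $Z'\to Z$ be a log resolution. Choose an effective exceptional divisor $H_0$ such that $-H_0$ and all $-H_j$ are ample, where $H_j:=H_0+D_j$ ($1\les j\les q$). For $d\in\Q$ and $b=(b_0,\dots,b_q)\in\Z^{q+1}$, put
$$D(d,b):=dA-\textstyle\sum_ib_iH_i,\q\q|b|:=\sum_ib_i.$$
Let $N$ be a common multiple of the $A_j$, and $l$ a positive integer. Take variables $t,u_0,\dots,u_q$, and put $s:=t^{1/N}$. Let $\La$ be the lattice of the $(d,b)$ with $d\in\frac1N\Z$ and $|b|\in l\Z$. We identify $(d,b)$ with the {\it monomial} $t^du^b$, and denote by $T$ the torus with character lattice $\La$. Define
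$$R:=\bigoplus_{(d,b)\in\La,\,\,d\ges0,\,\,b\in\N^{q+1}}\Gamma\bigl(Z',\OO(\lfloor D(d,b)\rfloor)\bigr)\,t^du^b\,\,\subset\,\,\OO(Z)[s,u].\leqno(1.4.1)$$
Replacing $N$ by a multiple only adjoins a root of $s$, and does not change $R/sR$.
\sk
The ring $R$ is finitely generated. Indeed, take an integer $d_0$ with $d_0A\ges H_i$ for all $i$. Then $R$ is generated by $s$ and by the part with $0\les d\les d_0|b|$. The corresponding cone of divisors is spanned by the $-H_i$ and the $d_0A-H_i$. Since $A\sim K_{Z'}+\sum_jD_j$, each of these is $\Q$-linearly equivalent to a positive multiple of $K_{Z'}+\Delta+(\hbox{ample})$ with $(Z',\Delta)$ klt. Multigraded section rings of such divisors are finitely generated by \cite[Cor.\,1.1.9]{BCHM}.
\sk
Let $C\subset\Spec R$ be the open set where some element of degree $b\ne0$ does not vanish, and put $C_0:=C\cap\{s=0\}$. By Serre's theorem we can fix $l$ so that
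$$R/sR\to\Gamma(C_0,\OO)\q\hbox{is bijective in all degrees with}\,\,|b|>0.\leqno(1.4.2)$$
\sk
Put $n_j:=N/A_j$. Define $T$-invariant valuations $w_0,\dots,w_q$ by
$$w_0(ht^du^b):=Nd,\q\q w_j(ht^du^b):=n_j\ord_{D_j}\bigl({\rm div}\,h+D(d,b)\bigr)\q(j\ges1),$$
for $h\in\C(Z)^*$. They are integer-valued, and $w_j(s)=1$. They are distinguished by their values on monomials, since $w_j(u_0/u_i)=n_i\delta_{ij}$. The ring $R$ consists of the elements of the normal ring $R[s^{-1}]$ on which all $w_j$ are nonnegative. Hence $R$ is normal, $R/sR$ is reduced, and each component of $C_0$ is the divisor $S_j$ of some $w_j$. Let $U_i$ be the closure in $C$ of $\{u_i=0,\,s\ne0\}$. Set
$$\Delta:=C_0+\textstyle\sum_iU_i,\q\q\displaystyle\Theta:=\omega_Z\wedge\theta_T,\q\q\theta_T:=\frac{ds}s\wedge\frac{du_0}{u_0}\wedge\dots\wedge\frac{du_q}{u_q}.$$
The $w_j$ are monomial valuations on $Z'\times T$, so
$$\lord_{S_0}\Theta=0,\q\q\lord_{S_j}\Theta=n_jA_j=N\q(j\ges1).\leqno(1.4.3)$$
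\msn
{\bf Lemma~1.4a.} {\it The pair $(C,\Delta)$ is log canonical, $C$ is Cohen-Macaulay, and $C_0$ is smooth or nodal at its points of codimension one. If $g\in R$ has degree $(d,b)$ with $d>0$ and $b\ne0$, then $\Theta/t$ generates $\OO(K_C+\Delta)$ on $\{g\ne0\}$.}
\msn
{\it Proof.} Let $g=ht^du^b\in R$ with $b\ne0$, and let $v$ be a divisorial valuation with center in $\{g\ne0\}$. It has a center on $Z'$. There $\omega_Z$ is a logarithmic form times a local equation of $A$. Hence $\lord_v\Theta\ges v(A)$.
\sk
If $d=0$, the set $\{g\ne0\}$ maps to $Z'$, because $D(0,b)$ is ample. By (1.4.3), the quotient of $\Theta$ by a local equation of $A$ generates $\OO(K_C+\Delta)$. Its logarithmic order at $v$ is nonnegative.
\sk
If $d>0$, then $g$ vanishes on $S_0$, and $\Theta/t$ is a generator by (1.4.3). We must show $v(A)\ges v(t)$. Put $H:=\sum_ib_iH_i$. For $k\gg0$ choose a section $h'$ generating $\OO(-kH)$ at the center of $v$. Then $h'u^{kb}/g^k$ is regular on $\{g\ne0\}$, which gives $v(H)\ges v(h)+d\,v(t)$. On the other hand $v(h)\ges v(H)-d\,v(A)$, since $g\in R$. So $v(A)\ges v(t)$, and the pair is log canonical.
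\sk
The divisor $\Delta$ is the zero set of a monomial in $R$, and $C\setminus\Delta=Z\times T$ is klt. Subtracting a small multiple of the divisor of this monomial from $\Delta$, we get a klt pair. So $C$ is Cohen-Macaulay. Finally, the reduced boundary of a log canonical pair has only nodes in codimension one, see \cite[Cor.\,2.32]{Ko2}. This finishes the proof.
\msn
{\bf Lemma~1.4b.} {\it Let $\de$ be a derivation of $\OO_{C_0}$, homogeneous of degree $(d,0)$ with $d>1$. Assume that on each $S_j$ it annihilates the monomials on which $w_j$ vanishes. Then $\de=0$.}
\msn
{\it Proof.} Fix a component $S=S_j$. Among the homogeneous elements of $R$ with $b\ne0$ which do not vanish on $S$, choose $g$, of degree $(d',b')$, so that $\kappa:=d'/|b'|$ is maximal. This is possible by finite generation. If $\kappa=0$, all homogeneous functions on $S$ have $t$-degree zero, so $\de|_S=0$.
\sk
Assume $\kappa>0$, and let $S'$ be the normalization of the affine variety $S\cap\{g\ne0\}$. By Lemma~1.4a and adjunction, the residue $\theta$ of $\Theta/t$ has divisor $-\Delta'$, where $(S',\Delta')$ is log canonical and $\Delta'$ is reduced. The derivation $\de$ lifts to $S'$, and is tangent to $\Delta'$. This is clear over the nodes of $C_0$. Any other component of $\Delta'$ is contained in some $U_i$, and $C_0$ is smooth at its generic point. There a monomial $s^ku_i^l$ with $w_j=0$ vanishes to positive order and is annihilated by $\de$, which implies the tangency.
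\sk
So $\iota_{\de}\theta$ is a reflexive logarithmic form on $(S',\Delta')$, of degree $(d-1,0)$. On a log canonical pair such a form extends with logarithmic poles to any log resolution \cite[Thm.\,1.5]{GKKP}. Hence its logarithmic order is nonnegative at every divisorial valuation with center on $S'$.
\sk
Now give to the degree $(d'',b'')$ the weight $\kappa|b''|-d''$. All weights in $\OO(S')$ are nonnegative by the choice of $g$, whereas $\iota_{\de}\theta$ has weight $1-d<0$. Suppose this form is nonzero. Then the grading is nontrivial, and the lowest weight defines, up to a positive factor, a divisorial valuation with center on $S'$. The logarithmic order of a homogeneous form at this valuation is its weight, up to the same factor. This is a contradiction. So $\de|_S=0$, and the lemma follows.
\bs\bs
\vbox{\centerline{\bf 2. Proof of the main theorems}
\bsn
In this section we lift the ring $R$ to $X$, make the weight of the $f_i$ as small as the Hodge filtration permits, and pass to a torus quotient.}
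\msn
{\bf 2.1.~Liftings.} Choose homogeneous elements $\bar g_i\in R$ with $b\ne0$ which generate $R$ over $\OO(Z)[s]$. We include among them a monomial $t^du^b$ for each $b\in\N^{q+1}$ with $|b|=l$. Choose finitely many homogeneous generators of the ideal of relations, and lift them to polynomials $P_{\nu}$ with coefficients in $\OO(X)[s]$. This presentation remains valid when $N$ is replaced by a multiple.
\sk
A {\it lifting} is a system $g=(g_i)$ of homogeneous elements of $\OO(X)[s,u]$ reducing to the $\bar g_i$, such that the chosen monomials are lifted to themselves. Let $\rho\in\Q_{>0}$, and take $N$ with $e:=N\rho\in\Z$. Set
$$z_k:=f_kt^{-\rho},\q\q\Rt:=\OO(X)[s,z_1,\dots,z_r,g]\subset\OO(X)[s^{\pm1},u].$$
Thus $f_k=s^ez_k$, and $z_k$ has degree $(-\rho,0)$. We call $g$ a {\it $\rho$-lifting} if $P_{\nu}(g)\in(z)\Rt$ for all $\nu$. Equivalently, each $P_{\nu}(g)$ is an $\OO(X)$-linear combination of elements of the same degree of the form
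$$f^It^cg^J\q\hbox{with}\q I\ne0,\q c\ges-|I|\rho.\leqno(2.1.1)$$
This condition does not depend on $N$. Because of the chosen monomials, for each $b\in\N^{q+1}$ with $|b|\in l\Z$ we have
$$\Rt_{d,b}=\OO(X)\,t^du^b\q\q(d\gg0).\leqno(2.1.2)$$
\sk
Assume $g$ is a $\rho$-lifting. Then $\Rt/(z)$ is a quotient of $R$ by the presentation, and it maps onto $R$ by restriction to $Z$. So $\Rt/(z)=R$. The surjection $R[z]\to\Gr_{(z)}\Rt$ from the polynomial ring becomes bijective after inverting $s$, since the $f_k$ form a regular sequence. It is therefore bijective. Putting $Q:=\Rt/s\Rt$, we get
$$\Gr_{(z)}\Rt=R[z],\q\q\Gr_{(z)}Q=(R/sR)[z].\leqno(2.1.3)$$
By (2.1.2), the $(z)$-adic filtration is finite on each homogeneous piece of $Q$. Hence $Q$ is reduced. As $\Rt[s^{-1}]$ is normal, so is $\Rt$.
\sk
Define $\Ct\subset\Spec\Rt$ and $\Ct_0$ as in 1.4, so that $C=\Ct\cap\{z=0\}$. Put $\Tht:=\omega\wedge\theta_T$.
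\msn
{\bf Lemma~2.1.} {\it Every nonempty $T$-invariant closed subset of $\Ct_0$ meets $C_0$, and $\Ct_0$ is Cohen-Macaulay. Its components $\St_j$ correspond bijectively to those of $C_0$, by $\St_j\cap C_0=S_j$. The order along $\St_j$ agrees with $w_j$ on monomials, $\St_j$ lies over $\Si$ for $j\ges1$, and}
$$\lord_{\St_0}\Tht=re,\q\q\lord_{\St_j}\Tht=re+N\q(j\ges1).\leqno(2.1.4)$$
\msn
{\it Proof.} Grade $Q$ by $|b|$. Then $\Proj Q\to Z\times\C^r$ is proper and equivariant, and the torus contracts $\C^r$ to the origin. This gives the first assertion. By (2.1.3) and Lemma~1.4a, $\Ct_0$ is Cohen-Macaulay along $C_0$, and hence everywhere.
\sk
For dimension reasons each component of $\Ct_0$ meets $C_0$ in a nonempty union of components $S_j$. At the generic point of $S_j$, the elements $s,z_1,\dots,z_r$ form a regular system of parameters of $\Ct$. So exactly one component $\St_j$ contains $S_j$. The closure of $\{u_i=0,\,s\ne0\}$ does not contain $S_j$. Indeed, as $-H_i$ is ample, some element $hu_i^k\in R$ does not vanish on $S_j$, and a homogeneous lift of it vanishes on this closure. So, near the generic point of $S_j$, the monomials and $\Tht$ have no zeros or poles outside $\St_j$. Their orders can therefore be read off by restricting to $z=0$. This proves the assertion on monomials, and hence the bijection. It also gives (2.1.4) by (1.4.3), since $\Theta$ is the residue of $\Tht/s^{re}z_1\cdots z_r$.
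\sk
Finally, apply the first assertion to the fibers of $\St_j\to Z$. We see that $\St_j$ and $S_j$ have the same image in $Z$. This finishes the proof.
\msn
{\bf 2.2.~Construction of a derivation.} The following is the main step.
\msn
{\bf Proposition~2.2.} {\it Let $r=1$, and let $g$ be a $\rho$-lifting. Assume either $(E_{\ga})$ and $\rho>1/\ga$, or $(E_+)$ and $\rho\ges1$. Then $Q$ has an $\OO(Z)$-linear derivation $\de$ of degree $(\rho,0)$ with $\de z=1$.}
\msn
{\it Proof.} We begin with two remarks. For fixed $b$, the functions on $\Ct_0$ of degree $(*,b)$ form a finite $\OO(Z)[z]$-module, so their $t$-degrees are bounded above. Since $\Ct_0$ is reduced, it follows that
$$\Gamma(\Ct_0,\OO)_{d,0}=0\q\q(d>0).\leqno(2.2.1)$$
By (1.4.2), (2.1.3) and descending induction on $d$, we also get
$$Q_{d,b}=\Gamma(\Ct_0,\OO)_{d,b}\q\q(|b|>0).\leqno(2.2.2)$$
\sk
{\it Step} 1. For a rational $m$-form $\eta'$ on $\Ct$, define a rational vector field $\xi(\eta')$ by
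$$\iota_{\xi(\eta')}\Tht=\eta'\wedge\theta_T.$$
It annihilates all monomials. For a component $S=\St_j$, put $\xi_S:=\xi(\eta_S)$, with $\eta_S$ as in 1.2. This comes from a rational vector field on $X$, so it has degree zero. We have $\ord_SG>0$ for $j=0$. For $j\ges1$ we have $\ord_SG>N$. Indeed, $\ord_SG_{\ga}=\ga e>N$ in the first case, and $\ord_SG_+>e\ges N$ in the second, as $S$ lies over $\Si$. By (2.1.4), it follows that
$$\lord_S\bigl(\xi(\eta')-\xi_S\bigr)>-e\q\hbox{if}\q\lord_S(\eta'-\eta_S)\ges\ord_SG.\leqno(2.2.3)$$
\sk
Let $k\ges0$ be the least integer such that, for every $S$, the field $s^{e+k}\xi_S$ is regular at the generic point of $S$. These fields annihilate $s$. They restrict to a rational derivation $\de$ of $\Ct_0$, of degree $((e+k)/N,0)$. If $k>0$, then $\de\ne0$.
\sk
{\it Step} 2. We show that $\de$ is regular. As $\Ct_0$ is Cohen-Macaulay, it suffices to do so at a point $P$ of codimension one in $\Ct_0$.
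\sk
Assume first that $\Ct_0$ is smooth at $P$. This holds if $z(P)=0$, since $C_0$ is reduced. Then $\Ct$ is smooth at $P$, and $\{f=0\}=\{sz=0\}$ has simple normal crossings there. Take $\eta'$ as in Lemma~1.2. Along $z=0$ it differs from a regular form by a form of positive logarithmic order, so it has no pole there. On $\{s\ne0\}$ the variety $\Ct$ is a product with first factor $X$, and there $\xi(\eta')$ is regular wherever $\eta'$ is. Together with (2.2.3), this shows that $s^{e+k}\xi(\eta')$ is regular at $P$ and induces $\de$. If $z(P)=0$, then (1.2.3) gives in addition
$$s^e\xi(\eta')z=\xi(\eta')f=1\q\hbox{on}\,\,\{z=0\}.\leqno(2.2.4)$$
\sk
Assume now that $\Ct_0$ is singular at $P$, so that $z(P)\ne0$. The closure of $P$ is $T$-invariant. By Lemma~2.1 it meets $C_0$, necessarily in codimension one. By Lemma~1.4a, $C_0$ is nodal at a generic point of the intersection. There $\Ct$ is a flat deformation of a node, so it is \'etale locally given by $xy=h$, with $h$ a function of $s$, $z$ and the remaining coordinates. Since $\Ct_0$ is singular in codimension one, $s$ divides $h$. Hence $\Ct$ is given \'etale locally at $P$ by $xy=s^p$ for some $p\ges1$.
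\sk
Consider the smooth cyclic cover $x=x'^p$, $y=y'^p$, $s=x'y'$, which is \'etale in codimension one. Lemma~1.2 and (2.2.3) give, as before, a regular vector field on the cover which annihilates $s$ and induces $\de$ on both branches. Its average over the covering group descends. So $\de$ is regular at $P$.
\sk
{\it Step} 3. We show that $k=0$. Otherwise write $\de=z^i\de'$, with $\de'$ regular and $i\ges0$ maximal. Such an $i$ exists, because every component of $\Ct_0$ meets $C_0$. The function $\de'z$ has degree $((k+ie)/N,0)$, so it vanishes by (2.2.1). Hence $\de'$ induces a derivation of $\OO_{C_0}$, which is nonzero by the choice of $i$. Its $t$-degree is $(e+k+ie)/N>\rho\ges1$. On $S_j$ it annihilates the monomials with $w_j=0$, by Lemma~2.1. This contradicts Lemma~1.4b.
\sk
{\it Step} 4. So $\de$ has degree $(\rho,0)$. By (2.2.4), $\de z-1$ is divisible by $z$, and the quotient has degree $(\rho,0)$. Hence $\de z=1$ by (2.2.1). For the same reason $\de$ annihilates $\OO(Z)$. By (2.2.2) it defines a derivation of $Q$. This finishes the proof of Proposition~2.2.
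\msn
{\bf 2.3.~Lowering the weight.} Now let $r$ be arbitrary. If $r>1$, we assume that $X$ is smooth. If $r=1$, we put $(X_{\ell},f_{\ell}):=(X,f)$.
\msn
{\bf Proposition~2.3.} {\it If $(X_{\ell},f_{\ell})$ satisfies $(E_{\ga})$ for general $\ell$, there is a $\rho$-lifting with $\rho=1/\ga$. If it satisfies $(E_+)$, there is one with $\rho<1$.}
\msn
{\it Proof.} Any lifting is a $\rho$-lifting for $\rho\gg0$. Indeed, $P_{\nu}(g)=ht^du^b$ with $h\in(f_1,\dots,f_r)$, and $u^b$ is a product of chosen monomials up to a power of $t$. In (2.1.1) only finitely many pairs $(c,J)$ can occur, and they do not depend on the lifting. So only finitely many of the numbers $-c/|I|$ exceed $1/2$. It follows that there is a least rational $\rho\ges1/2$ admitting a $\rho$-lifting $g$, and $g$ is a $\rho'$-lifting for all $\rho'\ges\rho$.
\sk
Suppose $\rho>1/\ga$ (respectively $\rho\ges1$). We will modify $g$, without changing $\Rt$, so that
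$$P_{\nu}(g)=0\q\hbox{in}\,\,Q\q\hbox{for all}\,\,\nu.\leqno(2.3.1)$$
Then $P_{\nu}(g)\in s\Rt\cap(z)\Rt=s(z)\Rt$, because $s$ is not a zero divisor in $R$. So the inequalities in (2.1.1) can all be taken strict, and $\rho$ can be decreased. This is the desired contradiction.
\sk
Assume that $P_{\nu}(g)\in(z)^pQ$ for all $\nu$, as is the case for $p=1$. By (2.1.3), the class of $P_{\nu}(g)$ modulo $(z)^{p+1}$ is a form $K_{\nu}(z)$ of degree $p$ with coefficients in $R/sR$. Take a general $y\in\C^r$, spanning a line $\ell$. The restriction of $g$ to $X_{\ell}$ is a $\rho$-lifting. Let $Q_{\ell}$ be the corresponding ring. The natural map $Q\to Q_{\ell}$ sends $z_k$ to $y_kz$. Applying the derivation of Proposition~2.2 to $P_{\nu}(g)$, we get
$$\textstyle\sum_i(\dd_iP_{\nu})(g)\,\de g_i=p\,z^{p-1}K_{\nu}(y)\q\hbox{in}\,\,\,Q_{\ell}/z^pQ_{\ell}.$$
The relations $P_{\nu}$ hold modulo $z^p$. Hence $\bar g_i\mapsto g_i$ defines a ring homomorphism $(R/sR)[z]/(z^p)\to Q_{\ell}/z^pQ_{\ell}$, which is bijective by (2.1.3). Comparing the coefficients of $z^{p-1}$, we find
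$$\textstyle K_{\nu}(y)=\sum_i(\dd_iP_{\nu})(\bar g)\,h_i\q\hbox{for all}\,\,\nu,\leqno(2.3.2)$$
where $h_i\in R/sR$ has degree $\deg g_i+(p\rho,0)$. If $g_i$ is one of the chosen monomials, $R/sR$ vanishes in this degree, so $h_i=0$.
\sk
The systems of the form (2.3.2) form a $\C$-vector space. It contains $(K_{\nu}(y))_{\nu}$ for general $y$. It therefore contains the coefficient of each $z^I$ in $(K_{\nu})_{\nu}$, say with elements $h_{i,I}$. Lift these to homogeneous elements of $\Rt$, lifting $0$ to $0$, and put
$$g'_i:=g_i-\textstyle\sum_{|I|=p}z^Ih_{i,I}.$$
Then $g'$ is a lifting, and $P_{\nu}(g')\in(z)^{p+1}Q$ by Taylor's formula. The ring $\Rt'\subset\Rt$ defined by $g'$ satisfies $\Rt=\Rt'+(z)\Rt$. So $\Rt'=\Rt$, by (2.1.2) and descending induction on $d$. Since the $(z)$-adic filtration is finite in each degree, finitely many such steps give (2.3.1). This finishes the proof.
\msn
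{\bf 2.4.~The quotient.} It remains to turn a lifting into a resolution.
\msn
{\bf Proposition~2.4.} {\it If there is a $\rho$-lifting, then $Z'$ extends with exponent $\ga=1/\rho$.}
\msn
{\it Proof.} Choose $\chi=(d,b)\in\La$ with positive entries and with $d/|b|$ small, so that $D(\chi)$ is ample and all its coefficients are negative. We take $\chi$ outside the finitely many proper subspaces spanned by degrees of generators of $\Rt$. Let $V\subset\Spec\Rt$ be the open set where some element of degree $k\chi$, $k>0$, does not vanish. Then $T$ acts on $V$ with finite stabilizers, and there is a normal geometric quotient
$$W:=V/T=\Proj\textstyle\bigoplus_k\Rt_{k\chi}.$$
Regard $\Rt_{k\chi}$ as an ideal of $\OO(X)$. It contains a power of $(f_1,\dots,f_r)$ by (2.1.2), and its image in $\OO(Z)$ is $\Gamma(Z',\OO(\lfloor kD(\chi)\rfloor))$. So its zero set is $\Si$, and
$$V\cap\{s\ne0\}=(X\setminus\Si)\times T.$$
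Thus $W\to X$ is projective and is an isomorphism over $X\setminus\Si$. The strict transform of $Z$ is the image of $V_Z:=V\cap\{z=0\}$, which is $Z'$. The component $\St_0$ does not meet $V$, because $d>0$. The exceptional divisors are thus the images $E_j$ of the $\St_j$, $j\ges1$. Contract $\Tht$ with the vector fields of $T$, which are everywhere independent on $V$. This gives the pull-back of $\omega$, and (2.1.4) shows that
$$(k_j+1)/a_j=(re+N)/e=r+\ga.\leqno(2.4.1)$$
\sk
We next describe $W$ near $Z'$. As $D(\chi)$ is ample and $\chi$ has positive entries, $V_Z$ is the relative spectrum over $Z'$ of $\bigoplus_{\la\in\La}\OO(\lfloor D(\la)\rfloor)$. Let $M\subset\La$ be the monoid of those $\la$ with $D(\la)\ges0$. The morphism $V_Z\to\Spec\C[M]$ is smooth. Indeed, the equations of the $D_j$ define a smooth morphism to $\C^q$ from the torus bundle over $Z'$ associated with the $\OO(D_j)$. Our morphism is its base change under $(u_0/u_j)_j:\Spec\C[M]\to\C^q$.
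\sk
By Lemma~2.1 and normality, the monomials in $M$ are regular on $V$. By (2.1.3) and the fiberwise criterion, the resulting morphism
$$V\to\Spec\C[M]\times\C^r,\leqno(2.4.2)$$
whose second component is $z$, is smooth along $V_Z$. Enlarge $\La$ by adjoining the monomials $\tau_j:=(u_0/u_j)^{1/n_j}$. Let $T'$ be the new torus, and $V'$ the normalization of $V$ in the extended function field. Then $V'/T'=W$. The toric variety in (2.4.2) is replaced by the product of a torus and $\C^q$, with coordinates $\tau_j$. Hence, near $z=0$, the variety $V'$ is smooth and so is $(\tau,z):V'\to\C^{q+r}$. There $s$ is a unit times $\tau_1\cdots\tau_q$. Since $f_k=t^{\rho}z_k$, Luna's slice theorem shows that $W$ is a factorizing $\Q$-resolution near $Z'$. We also get $E_j\cap Z'=D_j$ and the first equality in (3).
\sk
Take a projective $T'$-equivariant log resolution of $(V',\{s=0\})$ which is an isomorphism wherever this pair has simple normal crossings, see \cite{BiMi}. It changes nothing near $z=0$ or over $s\ne0$. Its quotient by $T'$ is a factorizing $\Q$-resolution $\pi:Y\to X$, and $Y\to W$ is an isomorphism near $Z'$.
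\sk
Suppose $\rho A$ is integral. Then, locally over $W$ along $Z'$, there are homogeneous units of degree $(\rho,0)$. Multiplying the $z_k$ by such a unit, we get $r$ generators of the ideal of $Z'$ in $W$. So $W$ is smooth along $Z'$. In the same way $u_0/u_j$ gives a local equation of $E_j$ which restricts to a reduced equation of $D_j$. In this case we take for $Y$ an ordinary log resolution of $(W,\sum_jE_j)$, isomorphic over the simple normal crossing locus.
\sk
Finally we bound the ratios for the divisors of $Y$ which do not meet $Z'$. Let $c\in(r,r+\ga)$ be rational. Put $\Gamma:=\frac ck\sum_{i=1}^k{\rm div}\,h_i$, where $k>c$ and the $h_i$ are general linear combinations of $f_1,\dots,f_r$. Write the pull-back of $K_X+\Gamma$ as $K_W+\Gamma_W$. By (2.4.1), the $E_j$ have coefficients less than $1$ in $\Gamma_W$. The local description above shows that the non-klt locus of $(W,\Gamma_W)$ coincides with $Z'$ in a neighborhood of $Z'$. By the Koll\'ar-Shokurov connectedness theorem \cite[Thm.\,5.48]{KoMo}, this locus is connected near each fiber of $W\to X$. Every fiber over $\Si$ meets $Z'$, so the pair is klt at all points over $\Si$ outside $Z'$. Hence $k_i+1>c\,a_i$ for the divisors in question. Letting $c$ tend to $r+\ga$, we get $c(\pi)=r+\ga$. This finishes the proof.
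\msn
{\bf 2.5.~Proof of Theorems~1--3.} Theorem~3 follows from Propositions~1.2, 2.3 and 2.4. Theorem~2 follows from Propositions~1.3, 2.3 and 2.4. Theorem~1 was noted in the introduction for $\alt_Z\les r$. For $\alt_Z>r$, apply Theorem~2 to any log resolution of $Z$, with $\ga=\alt_Z-r$, with $\ga=1/k$, and with some $\ga>1$, respectively. Corollary~1 is the case $\ga=1/k$ of Theorem~3.
\msn
{\bf Remark~2.5a.} Let $f$ define a rational double point in $\C^3$ with Coxeter number $h$, so that $\alt_Z=1+1/h$. For the minimal resolution $Z'$ we have $A_j=1$. We obtain a log resolution of $(\C^3,Z)$ with strict transform $Z'$, in which each exceptional divisor meeting $Z'$ has $a_j=k_j=h$. For $f=xy+z^h$ these are the monomial valuations with weights $(j,h-j,1)$, $0<j<h$. In general (1) shows that the bound $\ga\les\alt_Z-r$ in Theorem~2 cannot be improved.
\msn
{\bf Remark~2.5b.} The restriction $\ga\les1$ enters twice. Proposition~1.2 extends $\omega_Z$ only to first order along $\Zt$, and Step~3 of 2.2 needs $\rho\ges1$ in order to apply Lemma~1.4b. That lemma is a statement about vector fields of $t$-degree greater than $1$, and says nothing about those of smaller degree. A proof of (2) for $\alt_Z>r+1$ would need a new idea at both places.
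\bs
\begin{thebibliography}{JKSY2}
\bibitem[BiMi]{BiMi} Bierstone, E. and Milman, P., Resolution except for minimal singularities I, Adv. Math. 231 (2012).
\bibitem[BCHM]{BCHM} Birkar, C., Cascini, P., Hacon, C. and McKernan, J., Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
\bibitem[BrVi]{BrVi} Bravo, A. and Villamayor, O., A strengthening of resolution of singularities in characteristic zero, Proc. London Math. Soc. 86 (2003).
\bibitem[Br]{Br} Brieskorn, E., Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen, Math. Ann. 178 (1968).
\bibitem[CDM1]{CDM1} Chen, Q., Dirks, B. and Musta\c t\u a, M., An introduction to $V$-filtrations, arXiv:2402.07816.
\bibitem[CDM2]{CDM2} Chen, Q., Dirks, B. and Musta\c t\u a, M., The minimal exponent and $k$-rationality for local complete intersections, J. \'Ec. polytech. Math. 11 (2024).
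\bibitem[CDM3]{CDM3} Chen, Q., Dirks, B. and Musta\c t\u a, M., The minimal exponent of cones over smooth complete intersection projective varieties, preprint (2024).
\bibitem[CDMO]{CDMO} Chen, Q., Dirks, B., Musta\c t\u a, M. and Olano, S., $V$-filtrations and minimal exponents for local complete intersections, J. reine angew. Math. 811 (2024).
\bibitem[ChMu]{ChMu} Chen, Q. and Musta\c t\u a, M., A birational description of the minimal exponent, arXiv:2502.07233.
\bibitem[DLY]{DLY} Davis, D., L\H orincz, A.C. and Yang, R., Archimedean zeta functions, singularities, and Hodge theory, arXiv:2412.07849.
\bibitem[GKKP]{GKKP} Greb, D., Kebekus, S., Kov\'acs, S. and Peternell, T., Differential forms on log canonical spaces, Publ. Math. IH\'ES 114 (2011).
\bibitem[HuKe]{HuKe} Hu, Y. and Keel, S., Mori dream spaces and GIT, Michigan Math. J. 48 (2000).
\bibitem[JKSY1]{JKSY1} Jung, S.-J., Kim, I.-K., Saito, M. and Yoon, Y., Brian\c con-Skoda exponents and the maximal root of reduced Bernstein-Sato polynomials, arXiv preprint (2021).
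\bibitem[JKSY2]{JKSY2} Jung, S.-J., Kim, I.-K., Saito, M. and Yoon, Y., Higher Du Bois singularities of hypersurfaces, Proc. London Math. Soc. 125 (2022).
\bibitem[Ko1]{Ko1} Koll\'ar, J., Singularities of pairs, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997.
\bibitem[Ko2]{Ko2} Koll\'ar, J., Singularities of the minimal model program, Cambridge Univ. Press, 2013.
\bibitem[KoMo]{KoMo} Koll\'ar, J. and Mori, S., Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.
\bibitem[Li]{Li} Lichtin, B., Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function, Ark. Mat. 27 (1989).
\bibitem[MSS]{MSS} Maxim, L., Saito, M. and Sch\"urmann, J., Hirzebruch-Milnor classes of complete intersections, Adv. Math. 241 (2013).
\bibitem[MOPW]{MOPW} Musta\c t\u a, M., Olano, S., Popa, M. and Witaszek, J., The Du Bois complex of a hypersurface and the minimal exponent, Duke Math. J. 172 (2023).
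\bibitem[MuPo1]{MuPo1} Musta\c t\u a, M. and Popa, M., Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent, Forum Math. Sigma 8 (2020).
\bibitem[MuPo2]{MuPo2} Musta\c t\u a, M. and Popa, M., Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension, Forum Math. Pi 10 (2022).
\bibitem[Pi]{Pi} Pinkham, H., Deformations of algebraic varieties with $G_m$ action, Ast\'erisque 20 (1974).
\bibitem[Sa1]{Sa1} Saito, M., Modules de Hodge polarisables, Publ. RIMS 24 (1988).
\bibitem[Sa2]{Sa2} Saito, M., Mixed Hodge modules, Publ. RIMS 26 (1990).
\bibitem[Sa3]{Sa3} Saito, M., On microlocal $b$-function, Bull. Soc. Math. France 122 (1994).
\bibitem[St]{St} Steenbrink, J.H.M., Mixed Hodge structure on the vanishing cohomology, in Real and complex singularities, Sijthoff and Noordhoff, 1977.
\end{thebibliography}
\end{document}
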